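\documentclass[aip]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}

\renewcommand{\vec}[1]{\boldsymbol{#1}}
\newcommand{\LL}{\mathbb{L}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{A computer-free proof of existence of the first magic angle for the chiral model of bilayer graphene}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the chiral model of twisted bilayer graphene of Tarnopolsky, Kruchkov, and Vishwanath. Watson and Luskin showed, with computer assistance, that its Fermi velocity vanishes at some inverse twist angle $\alpha$ between $0.57$ and $0.61$. We give a short proof, checkable by hand, which places a zero between $0.583$ and $0.589$. The idea is to construct a zero mode at the moir\'e $\Gamma$ point instead of expanding the zero mode at the moir\'e $K$ point. Symmetry and a geometric series reduce the construction to one real equation, which differs from $1-2\alpha+\frac12\alpha^2=0$ by an error that we bound using three linear inequalities. A Wronskian identity then shows that the Fermi velocity vanishes.
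\end{abstract}

\maketitle

\section{Introduction}

\subsection{Outline}

Two sheets of graphene stacked with a small relative twist form a moir\'e pattern. Bistritzer and MacDonald~\cite{BM} described the electrons of this structure by a periodic continuum model, and found ``magic'' twist angles at which the Fermi velocity is zero. Tarnopolsky, Kruchkov, and Vishwanath (TKV)~\cite{TKV} studied the chiral limit of that model, which depends on one parameter $\alpha$, inversely proportional to the angle. They showed that every zero of the Fermi velocity $v(\alpha)$ produces an exactly flat band, and they computed the first zero to be $\alpha\approx0.586$. Becker, Embree, Wittsten, and Zworski~\cite{BEWZ} characterized magic values spectrally and proved that complex ones exist.

We know of two proofs that a real magic value exists; both are recorded in the recent work of Stubbs and Zworski~\cite{SZ}. Watson and Luskin (WL)~\cite{WL} found one in $(0.57,0.61)$ by expanding the $K$ point zero mode to eighth order. They control the remainder by certifying the spectral gap of an $80\times80$ matrix, in floating-point arithmetic, on a fine grid of values of $\alpha$. Becker, Humbert, and Zworski~\cite{BHZ1} found one in $(0.583,0.589)$, and also showed that it is simple and of least modulus. They use trace formulas, a regularized Fredholm determinant, and symbolic computation of traces and of the Hilbert--Schmidt norm of a large matrix.

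In this work we prove the theorem of WL, with the smaller of these intervals, from the equations for three Fourier coefficients (Theorem~\ref{th:main}). The simplification comes from working at the $\Gamma$ point. There the momentum lattice is centered on a hexagon and has a symmetry group of order $12$. Every site outside the central hexagon has momentum at least $2$, while the total hopping strength $3\alpha$ is less than $2$ near the first magic angle. All of these sites can therefore be eliminated by a geometric series.

Two of our ingredients come from earlier work. The $\Gamma$-centered lattice, and the elimination of its outer shells, were used as an approximation scheme by Bernevig, Song, Regnault, and Lian~\cite{BSRL}. Their approximate ``magic manifold'' meets the chiral limit at $\alpha=2-\sqrt2$, which is the relevant root of our quadratic. The Wronskian is due to TKV, and the inversion symmetry we use with it appears in Refs.~\onlinecite{BEWZ,WZMC}. It is also known that a zero mode away from the Dirac points forces the Wronskian to vanish; see Refs.~\onlinecite{BHZ2,PT} for versions of this fact, which we reprove in a few lines. Our contribution is the argument of Section~\ref{sec:construction}, which turns the $\Gamma$-centered approximation into an existence proof with an elementary error bound.

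\subsection{Code availability}

No code is used. All of the arithmetic in the proof appears in the text.

\section{Statement of results}\label{sec:results}

\subsection{The chiral model and its Fermi velocity}

We use the normalization of WL. Let $\omega=e^{2\pi i/3}$ and
\[
\vec q_1=(0,-1),\qquad \vec q_2=\tfrac12(\sqrt3,1),\qquad \vec q_3=\tfrac12(-\sqrt3,1).
\]
The moir\'e lattice $\Lambda$ is generated by $\frac{2\pi}{3}(\pm\sqrt3,1)$, and $\Omega$ denotes a fundamental cell. For $\vec a\in\Lambda$ the three numbers $e^{i\vec q_j\cdot\vec a}$ coincide, and we call their common value $\chi(\vec a)$. On both generators $\chi=\bar\omega$, so $\chi^3\equiv1$ but neither $\chi$ nor $\chi^2$ is identically $1$.

For $\alpha\ge0$ the chiral Hamiltonian is
\[
H^\alpha=\begin{pmatrix}0&D^{\alpha\dagger}\\ D^\alpha&0\end{pmatrix},\qquad
D^\alpha=\begin{pmatrix}-2i\bar\partial&\alpha U(\vec r)\\ \alpha U(-\vec r)&-2i\bar\partial\end{pmatrix},\qquad
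U(\vec r)=\sum_{j=0}^2\omega^je^{-i\vec q_{j+1}\cdot\vec r},
\]
where $\vec r=(r_1,r_2)$ and $\bar\partial=\frac12(\partial_{r_1}+i\partial_{r_2})$.

\begin{definition}
A \emph{zero mode at quasimomentum $\vec\kappa\in\mathbb R^2$} is a smooth function $f:\mathbb R^2\to\mathbb C^2$, not identically zero, such that
\[
D^\alpha f=0,\qquad
f(\vec r+\vec a)=e^{i\vec\kappa\cdot\vec a}\diag\big(1,\chi(\vec a)\big)f(\vec r)\quad\text{for all }\vec a\in\Lambda.
\]
The moir\'e $K$, $K'$, and $\Gamma$ points are $\vec\kappa=\vec0$, $-\vec q_1$, and $\vec q_1$, respectively.
\end{definition}

The Fermi velocity is defined in terms of the symmetry-protected Bloch function $\psi^\alpha=(\Phi,0)$ of $H^\alpha$, where $\Phi=(\Phi_1,\Phi_2)$ is a zero mode at $K$ which exists for every $\alpha$~\cite{TKV,BEWZ}. It is
\begin{equation}\label{eq:v}
v(\alpha)=\frac{|\langle\psi^{\alpha*}(-\vec r)\,|\,\psi^\alpha(\vec r)\rangle|}{\langle\psi^\alpha|\psi^\alpha\rangle}
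=\frac{\left|\int_\Omega\big(\Phi_1(\vec r)\Phi_1(-\vec r)+\Phi_2(\vec r)\Phi_2(-\vec r)\big)\,d\vec r\right|}{\int_\Omega|\Phi(\vec r)|^2\,d\vec r}.
\end{equation}
WL take $\Phi$ on the branch which is real-analytic in $\alpha$. Our argument applies to every zero mode at $K$, so this choice will not matter.

\subsection{Existence of the first magic angle}

\begin{theorem}\label{th:main}
There is an $\alpha^*$ with $0.583<\alpha^*<0.589$ such that $v(\alpha^*)=0$.
\end{theorem}

This contains Theorem II.2 of WL, which asserts a zero in a closed subinterval of $(0.57,0.61)$. It follows from two propositions.

\begin{proposition}\label{prop:wronskian}
If $D^\alpha$ has a zero mode at $\Gamma$, then every zero mode $\Phi$ of $D^\alpha$ at $K$ satisfies
\[
\Phi_1(\vec r)\Phi_1(-\vec r)+\Phi_2(\vec r)\Phi_2(-\vec r)=0\qquad\text{for all }\vec r.
\]
\end{proposition}

\begin{proposition}\label{prop:gamma}
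For some $\alpha^*\in(0.583,0.589)$, the operator $D^{\alpha^*}$ has a zero mode at $\Gamma$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Take $\alpha^*$ from Proposition~\ref{prop:gamma}. By Proposition~\ref{prop:wronskian}, the integrand in the numerator of \eqref{eq:v} is identically zero.
\end{proof}

\begin{remark}[The flat band]
TKV showed that if $v(\alpha)=0$, then $D^\alpha$ has a zero mode at every quasimomentum. As in WL, the theorem therefore yields an exactly flat band of $H^{\alpha^*}$ at zero energy.
\end{remark}

\begin{remark}[Smaller values of $\alpha$]
The same estimates show that there is no flat band at zero energy, and hence no zero of $v$, for $0\le\alpha\le0.583$ (Proposition~\ref{prop:first}). So the first magic value lies in the stated interval. We do not prove that it is simple, for which see Ref.~\onlinecite{BHZ1}.
\end{remark}

\begin{remark}[The expansion at $K$]
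WL reach their result through a remainder estimate for the eighth-order expansion of $\psi^\alpha$ (their Theorem II.1). Our proof bypasses that estimate, and we neither use nor reprove it.
\end{remark}

\subsection{Structure of paper}

In Section~\ref{sec:zero_modes} we prove Proposition~\ref{prop:wronskian} and write the equation for a zero mode at $\Gamma$ in momentum space. In Section~\ref{sec:construction} we solve that equation and prove Proposition~\ref{prop:gamma}. Appendix~\ref{sec:first} excludes smaller magic values and is not needed for Theorem~\ref{th:main}.

\section{Zero modes, the momentum lattice, and its symmetries}\label{sec:zero_modes}

\subsection{Wronskians of zero modes}

\begin{proof}[Proof of Proposition~\ref{prop:wronskian}]
For zero modes $f,g$ at quasimomenta $\vec\kappa,\vec\kappa'$, put $W(f,g)=f_1g_2-f_2g_1$. The potential in $D^\alpha$ has trace zero, so $\bar\partial W(f,g)=0$. Moreover,
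\[
W(f,g)(\vec r+\vec a)=e^{i(\vec\kappa+\vec\kappa')\cdot\vec a}\chi(\vec a)\,W(f,g)(\vec r),\qquad\vec a\in\Lambda.
\]
Thus $W(f,g)$ is bounded and entire, hence constant. The constant is zero unless the multiplier $e^{i(\vec\kappa+\vec\kappa')\cdot\vec a}\chi(\vec a)$ is identically $1$.

Now let $f$ be a zero mode at $\Gamma$ and $\Phi$ a zero mode at $K$. Substitution shows that
\[
\Phi'(\vec r):=\big(\Phi_2(-\vec r),\,-\Phi_1(-\vec r)\big)
\]
is a zero mode at $K'$. The multipliers of $W(f,\Phi)$ and $W(f,\Phi')$ are $\chi^2$ and $\chi$, so both Wronskians vanish. At a point where $f\neq0$, the vectors $\Phi$ and $\Phi'$ are therefore both multiples of $f$. Hence the constant
\[
W(\Phi',\Phi)=\Phi_2(-\vec r)\Phi_2(\vec r)+\Phi_1(-\vec r)\Phi_1(\vec r)
\]
is zero.
\end{proof}

\subsection{The momentum lattice at the $\Gamma$ point}

We label momenta by complex numbers $k$, setting $e_k(\vec r)=\exp\big(i(r_1\im k-r_2\re k)\big)$. Then
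\begin{equation}\label{eq:waves}
e_ke_l=e_{k+l},\qquad -2i\bar\partial e_k=-ik\,e_k,\qquad
e_{\omega^j}(\vec r)=e^{i\vec q_{j+1}\cdot\vec r},\qquad
U(\pm\vec r)=\sum_{j=0}^2\omega^je_{\mp\omega^j}(\vec r).
\end{equation}
The ideal $(1-\omega)\mathbb Z[\omega]$, which is spanned over $\mathbb Z$ by $\omega-1$ and $\omega^2-1$, labels the $\Lambda$-periodic plane waves. Define
\[
\LL_\pm=\pm1+(1-\omega)\mathbb Z[\omega],\qquad \LL=\LL_+\cup\LL_-.
\]
For $k\in\LL_\pm$, translation by $\vec a\in\Lambda$ multiplies $e_k$ by $\chi(\vec a)^{\pm1}$. The set $\LL$ is a honeycomb lattice, with the origin at the center of a hexagon. We write $l\sim k$ if $k,l\in\LL$ and $|k-l|=1$. The three neighbors of $k\in\LL_\pm$ are $k\pm\omega^j\in\LL_\mp$, $j=0,1,2$.

\begin{lemma}\label{lem:fourier}
The operator $D^\alpha$ has a zero mode at $\Gamma$ if and only if there is a nonzero bounded sequence $u:\LL\to\mathbb C$ such that
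\begin{equation}\label{eq:lattice}
k\,u_k=\alpha\sum_{l\sim k}(k-l)\,u_l
\end{equation}
for all $k\in\LL$.
\end{lemma}

\begin{proof}
Since $\chi^2=\chi^{-1}$, the smooth functions obeying the Bloch condition at $\Gamma$ are exactly the series
\[
f=\Big(\sum_{k\in\LL_+}u_ke_k,\ -i\sum_{k\in\LL_-}u_ke_k\Big)
\]
with rapidly decreasing coefficients. Let $R_k$ be the left side of \eqref{eq:lattice} minus the right side. By \eqref{eq:waves},
\[
D^\alpha f=\Big(-i\sum_{k\in\LL_+}R_ke_k,\ -\sum_{k\in\LL_-}R_ke_k\Big).
\]
It remains to see that a bounded solution of \eqref{eq:lattice} decreases rapidly. It satisfies $|u_k|\le3\alpha|k|^{-1}\max_{l\sim k}|u_l|$, and $|l|\ge|k|/2$ for $l\sim k$. By induction, $u_k=O(|k|^{-N})$ for every $N$.
\end{proof}

\subsection{Symmetries and the innermost sites}

Let $\zeta=e^{i\pi/3}=1+\omega$, so that $\zeta+\bar\zeta=1$. The maps $k\mapsto\zeta k$ and $k\mapsto\bar k$ preserve $\LL$ and generate a group of order $12$. We call two sites \emph{equivalent} if they lie in the same orbit.

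Every site is equivalent to some $a+b\zeta$ with integers $a\ge b\ge0$ and $a\not\equiv b\pmod3$, and $|a+b\zeta|^2=a^2+ab+b^2$. So a site is either equivalent to one of $1$, $2$, $2+\zeta$, whose moduli are $1$, $2$, $\sqrt7$, or else has modulus at least $\sqrt{13}$. We call sites of the second kind \emph{outer}. The only other information we need about $\LL$ is the following table.
\begin{equation}\label{eq:table}
\begin{array}{c|ccc|ccc}
k&\multicolumn{3}{c|}{\text{neighbors }l}&\multicolumn{3}{c}{k-l}\\ \hline
1&2&\zeta&\bar\zeta&-1&\bar\zeta&\zeta\\
2&1&2+\zeta&2+\bar\zeta&1&-\zeta&-\bar\zeta\\
2+\zeta&2&\zeta(2+\bar\zeta)&3+\zeta&\zeta&\bar\zeta&-1\\
3+\zeta&2+\zeta&4&3+2\zeta&1&-\bar\zeta&-\zeta
\end{array}
\end{equation}
By the first three rows, an outer site with a non-outer neighbor is equivalent to $3+\zeta$. By the last row, it has just one such neighbor, and that neighbor is equivalent to $2+\zeta$.

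\section{Construction of a zero mode at the $\Gamma$ point}\label{sec:construction}

Throughout this section $0\le\alpha\le\frac35$.

\subsection{Reduction to one real equation}

Let $X$ be the real Banach space of bounded sequences $u:\LL\to\mathbb C$, with the supremum norm, which satisfy
\[
u_{\zeta k}=\zeta u_k,\qquad u_{\bar k}=\overline{u_k}.
\]
Define $g\in X$ and an operator $T$ on bounded sequences by
\[
g_k=\begin{cases}k,&|k|=1,\\0,&|k|\ge2,\end{cases}
\qquad
(Tu)_k=\begin{cases}0,&|k|=1,\\ k^{-1}\sum_{l\sim k}(k-l)u_l,&|k|\ge2.\end{cases}
\]
Then $T$ preserves $X$ and $\|T\|\le\frac32$. Since $\|\alpha T\|\le\frac9{10}$, the equation $u=g+\alpha Tu$ has a unique bounded solution,
\[
u^\alpha=\sum_{n\ge0}\alpha^nT^ng,
\]
which lies in $X$ and depends continuously on $\alpha$. By construction, $u^\alpha_k=k$ on the six sites with $|k|=1$, and $u^\alpha$ satisfies \eqref{eq:lattice} at every other site.

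Replacing $k$ by $\zeta k$ multiplies both sides of \eqref{eq:lattice} by $\zeta^2$ when $u\in X$. So the six remaining equations all reduce to the one at $k=1$. For $u=u^\alpha$, write
\begin{equation}\label{eq:xy}
x=u_2,\qquad y=\zeta u_{2+\zeta},\qquad m=\sup_{k\text{ outer}}|u_k|.
\end{equation}
The symmetries show that $x$ is real and that $u_{2+\bar\zeta}=\zeta\bar y$. By the first row of \eqref{eq:table}, the equation at $k=1$ is $1=\alpha(2-x)$. Consequently, \emph{$u^\alpha$ solves \eqref{eq:lattice} on all of $\LL$ exactly when the continuous real function}
\[
F(\alpha):=1-2\alpha+\alpha x
\]
\emph{vanishes.} By the second row, the equation at $k=2$ is $2x=\alpha(1-y-\bar y)$, and so
\begin{equation}\label{eq:F}
F(\alpha)=P(\alpha)-\alpha^2\re y,\qquad P(\alpha):=1-2\alpha+\tfrac12\alpha^2.
\end{equation}

\subsection{Error estimates}

We first bound the size of the coefficients.

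\begin{lemma}\label{lem:size}
Let $u$ be a bounded sequence satisfying \eqref{eq:lattice} for $|k|\ge2$. Suppose that $|u_1|=1$ and that $|u_k|$ takes the same value at equivalent sites. Then the quantities \eqref{eq:xy} satisfy
\[
m\le\tfrac14|y|,\qquad |y|\le\tfrac18,\qquad |x|\le\tfrac38.
\]
\end{lemma}

\begin{proof}
Since $\alpha\le\frac35$, equation \eqref{eq:lattice} gives $\frac53|k||u_k|\le\sum_{l\sim k}|u_l|$ for $|k|\ge2$. We apply this at the outer sites, at $2+\zeta$, and at $2$. Using \eqref{eq:table}, the observation following it, and the inequalities $\frac53\sqrt{13}>6$ and $\frac53\sqrt7>\frac{17}4$, we obtain
\[
6m\le2m+\max(m,|y|),\qquad
\tfrac{17}4|y|\le|x|+|y|+m,\qquad
\tfrac{10}3|x|\le1+2|y|.
\]
The first inequality gives $m\le\frac14|y|$. The second then gives $3|y|\le|x|$. The third now gives $10|y|\le1+2|y|$, so that $|y|\le\frac18$, and then $|x|\le\frac38$.
\end{proof}

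Only the real part of $y$ enters \eqref{eq:F}, and it is much smaller than this bound on $|y|$.

\begin{lemma}\label{lem:error}
For $\frac12\le\alpha\le\frac35$,
\[
|F(\alpha)-P(\alpha)|\le E(\alpha):=\frac{\alpha^2(5\alpha-2)}{83}.
\]
\end{lemma}

\begin{proof}
Let $u=u^\alpha$. We have $u_{2+\zeta}=\bar\zeta y$ and $u_{\zeta(2+\bar\zeta)}=\zeta^2\bar y$. By the third row of \eqref{eq:table}, the equation at $k=2+\zeta$ is
\[
(2+\zeta)\bar\zeta\,y=\alpha\big(\zeta x+\zeta\bar y-u_{3+\zeta}\big).
\]
Multiplying by $\bar\zeta$, we get
\[
-\tfrac12\big(1+3\sqrt3\,i\big)\,y=\alpha\big(x+\bar y-\bar\zeta u_{3+\zeta}\big).
\]
Because $x$ is real, it disappears when we take imaginary parts:
\[
\tfrac{3\sqrt3}2\re y=\big(\alpha-\tfrac12\big)\im y+\alpha\im\big(\bar\zeta u_{3+\zeta}\big).
\]
By Lemma~\ref{lem:size}, the right side has modulus at most $\frac18(\alpha-\frac12)+\frac1{32}\alpha=\frac1{32}(5\alpha-2)$. Hence $|\re y|\le(5\alpha-2)/(48\sqrt3)$. Since $48\sqrt3>83$, the claim follows from \eqref{eq:F}.
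\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gamma}]
We have
\begin{align*}
P(0.583)&=0.0039445,& E(0.583)&<0.34\cdot0.915/83<0.0038,\\
P(0.589)&=-0.0045395,& E(0.589)&<0.35\cdot0.945/83<0.0040.
\end{align*}
By Lemma~\ref{lem:error}, $F(0.583)>0>F(0.589)$. Therefore $F$ has a zero $\alpha^*$ between these points. The sequence $u^{\alpha^*}$ is a nonzero bounded solution of \eqref{eq:lattice} on all of $\LL$, and Lemma~\ref{lem:fourier} provides the zero mode.
\end{proof}

This completes the proof of Theorem~\ref{th:main}.

\appendix

\section{Absence of smaller magic values}\label{sec:first}

\begin{proposition}\label{prop:first}
For $0\le\alpha\le0.583$, the operator $D^\alpha$ has no zero mode at $\Gamma$.
\end{proposition}

\begin{proof}
Suppose that it has one, so that \eqref{eq:lattice} has a nonzero bounded solution $u$. The space of such solutions is invariant under the rotation $(u_k)\mapsto(u_{\zeta k})$, which has order $6$. We may therefore assume that $u_{\zeta k}=\zeta^nu_k$ for some integer $n$. The conjugation $(Cu)_k=\overline{u_{\bar k}}$ preserves both this condition and \eqref{eq:lattice}. Replacing $u$ by $u+Cu$ or $i(u-Cu)$, one of which is nonzero, we may also assume that $Cu=u$. Then $u_1$ and $x=u_2$ are real.

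If $u_1=0$, then $u=\alpha Tu$, and so $u=0$. Hence we may normalize $u_1=1$, and Lemma~\ref{lem:size} gives $|x|\le\frac38$. The equation at $k=1$ reads
\[
1=\alpha\Big(2\cos\frac{(n-1)\pi}3-x\Big).
\]
If $n\not\equiv1\pmod6$, the right side is at most $\frac35\cdot\frac{11}8<1$. So $n\equiv1$, which means that $u=u^\alpha$ and $F(\alpha)=0$.

However, $F$ is positive on $[0,0.583]$. For $\alpha\le\frac12$, equation \eqref{eq:F} and $|y|\le\frac18$ give $F(\alpha)\ge1-2\alpha+\frac38\alpha^2>0$. For $\frac12\le\alpha\le0.583$, the function $P-E$ is decreasing, so Lemma~\ref{lem:error} gives $F(\alpha)\ge P(0.583)-E(0.583)>0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BM} R. Bistritzer and A. H. MacDonald, ``Moir\'e bands in twisted double-layer graphene,'' Proc. Natl. Acad. Sci. USA \textbf{108}, 12233 (2011).

\bibitem{TKV} G. Tarnopolsky, A. J. Kruchkov, and A. Vishwanath, ``Origin of magic angles in twisted bilayer graphene,'' Phys. Rev. Lett. \textbf{122}, 106405 (2019).

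\bibitem{BEWZ} S. Becker, M. Embree, J. Wittsten, and M. Zworski, ``Mathematics of magic angles in a model of twisted bilayer graphene,'' Probab. Math. Phys. \textbf{3}, 69 (2022); arXiv:2008.08489.

\bibitem{SZ} K. D. Stubbs and M. Zworski, ``Hartree--Fock coercivity for twisted bilayer graphene,'' arXiv:2608.23884 (2026).

\bibitem{WL} A. B. Watson and M. Luskin, ``Existence of the first magic angle for the chiral model of bilayer graphene,'' J. Math. Phys. \textbf{62}, 091502 (2021); arXiv:2104.06499.

\bibitem{BHZ1} S. Becker, T. Humbert, and M. Zworski, ``Integrability in the chiral model of magic angles,'' Commun. Math. Phys. \textbf{403}, 1153 (2023); arXiv:2208.01620.

\bibitem{BSRL} B. A. Bernevig, Z.-D. Song, N. Regnault, and B. Lian, ``Twisted bilayer graphene. I. Matrix elements, approximations, perturbation theory, and a $k\cdot p$ two-band model,'' Phys. Rev. B \textbf{103}, 205411 (2021); arXiv:2009.11301.

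\bibitem{WZMC} J. Wang, Y. Zheng, A. J. Millis, and J. Cano, ``Chiral approximation to twisted bilayer graphene: Exact intravalley inversion symmetry, nodal structure, and implications for higher magic angles,'' Phys. Rev. Research \textbf{3}, 023155 (2021).

\bibitem{BHZ2} S. Becker, T. Humbert, and M. Zworski, ``Fine structure of flat bands in a chiral model of magic angles,'' arXiv:2208.01628 (2022).

\bibitem{PT} F. K. Popov and G. Tarnopolsky, ``Magic angle butterfly in twisted trilayer graphene,'' arXiv:2305.16385 (2023).

\end{thebibliography}

\end{document}
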